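# Estimating Piecewise Monotone Signals on Arbitrary Directed Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal on a directed graph is piecewise monotone if it decreases along only a few edges. Minami (2020) asked for the optimal rate of estimating such signals on general graphs, and for an efficient estimator that adapts to them. We answer both questions up to logarithmic factors, which enter both the risk and the number of violated edges allowed in the benchmark. We construct one polynomial-time estimator that is locally minimax in this sense at every signal on every weighted directed graph. It needs no growth or length condition and no knowledge of the number of violations. Its worst-case risk is within the same factors of that of an oracle who knows the violated edges. The guarantee holds simultaneously for all concave measures of violation, from the count of violated edges to the nearly-isotonic penalty. The proof rests on a dichotomy: certain multicommodity flows either improve a given estimate, or their duals round to a statistical lower bound.

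**keywords**: piecewise monotone function, isotonic regression, directed graph, local minimax risk, multicommodity flow

## 1 Introduction

Let $G=(V,E)$ be a directed graph on $V=[n]$, $n\ge2$, with edge weights $w_e>0$. Cycles are allowed. We observe
$$y=\theta^*+\xi,\qquad \xi\sim N(0,\sigma^2I_n). \tag{1}$$
Isotonic regression on $G$ assumes that $\theta^*_i\le\theta^*_j$ for every edge $(i,j)$. We study the case in which an unknown set of these constraints is wrong.

**Definition 1.1.** The *drop* of $\theta\in\mathbb R^n$ along $e=(i,j)$ is $D_e\theta=(\theta_i-\theta_j)_+$. For $S\subseteq E$, the cone of signals that are *piecewise monotone with change set $S$* is
$$\mathcal M_S=\{\theta: D_e\theta=0\text{ for all }e\notin S\}.$$
Let $\Phi$ be the set of nondecreasing concave functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, and put
$$\mathcal V_\phi(\theta)=\sum_{e\in E}w_e\,\phi(D_e\theta).$$
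We write $\mathcal V_0$ when $\phi(t)=1_{\{t>0\}}$, and $\mathcal V_p$ when $\phi(t)=t^p$ with $0<p\le1$.

Our main interest is $\mathcal V_0$, the weight of the violated edges. If $\theta$ is monotone on each cell of a partition of $V$, then $\mathcal V_0(\theta)$ is at most the weight of the edges between cells. On the unweighted path, $\theta$ has at most $m$ monotone pieces exactly when $\mathcal V_0(\theta)\le m-1$. The functional $\mathcal V_1$ is the penalty of the nearly-isotonic regression of Tibshirani et al. (2011). If every edge appears in both directions, $\mathcal V_0$ is the Potts penalty and $\mathcal V_1$ is the total variation.

Minami (2020) studied the minimax rate on the path and showed that nearly-isotonic regression almost attains it under a growth condition. That paper leaves two questions open for grids and general graphs. What is the optimal rate? Is there a computationally efficient estimator that adapts to piecewise monotone signals?

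The obvious approaches meet three obstacles.

- The candidate proposed there, nearly-isotonic regression on $G$, can fail. On the two-way path it is the fused lasso, which loses a power of $n$ over signals with few jumps for every tuning parameter (Fan and Guan, 2018).
- Minimizing $\mathcal V_0$ is NP-hard once some values are prescribed (Erbacher et al., 2014).
- The minimax risk can grow faster than linearly in the number of violations. Every risk bound of the usual penalized form $a+\lambda\mathcal V_0(\theta^*)$ then loses a power of $n$ (Section 3.2).

### 1.1 Summary of theoretical results

Throughout, $\sigma$ is known, and $L\ge2$ is a known integer such that
$$n\le2^L,\qquad 1\le w_e\le2^L,\qquad \theta^*\in\mathbb B:=[-2^L\sigma,2^L\sigma]^n. \tag{2}$$
If the weights and $\|\theta^*\|_\infty/\sigma$ are polynomially bounded, we may take $L=O(\log n)$. We put
$$K=C_0L^3,$$
where $C_0$ is a universal constant fixed in Appendix C.3. Define
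$$\Theta_\phi(s,H)=\{\theta\in\mathbb B:\ \mathcal V_\phi(\theta)\le s,\ \max\theta-\min\theta\le H\},$$
and let $\mathfrak R(\Theta)=\inf_{\tilde\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\tilde\theta-\theta\|^2$ be the minimax risk in model (1).

**Claim 1.2.** There is an estimator $\hat\theta$, computed from $(y,G,w,\sigma,L)$ in polynomial time, such that for every weighted directed graph and all $\phi\in\Phi$, $s\ge0$ and $H\ge0$,
$$\sup_{\theta^*\in\Theta_\phi(s,H)}\mathbb E_{\theta^*}\|\hat\theta-\theta^*\|^2\le CL^7\,\mathfrak R\big(\Theta_\phi(Ks,H)\big).$$

This follows from a stronger statement at each individual signal. We define a geometric quantity $\mathfrak b(\theta)$, which measures the largest hyperrectangle of comparable signals close to $\theta$. No estimator has risk below $\mathfrak b(\theta)/16$ throughout a neighborhood of $\theta$ of squared radius $K\mathfrak b(\theta)$ (Proposition 3.2). Our estimator has risk at most $CL^7(\mathfrak b(\theta)+\sigma^2)$ at $\theta$ (Theorem 4.2).

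The benchmark in Claim 1.2 has budget $Ks$ instead of $s$. At the cost of further logarithms, the factor $K$ can be removed for every $s$ when $\phi(t)=t^p$ with $p>0$. For $\mathcal V_0$ it can be removed for most $s$ on every graph, and for every $s$ on the grid classes of Example 4.5. We do not know whether it can always be removed.

### 1.2 Organization

Section 2 discusses earlier work. Section 3 gives the lower bounds. Section 4 defines the estimator and states the risk bounds. Section 5 lists limitations and open questions. The algorithmic details and all proofs are in the appendices.

### 1.3 Notation

The norm $\|\cdot\|$ is Euclidean, and losses are not divided by $n$. The letters $c$ and $C$ denote positive universal constants that may change between occurrences. We write $w(S)=\sum_{e\in S}w_e$, and $\mathbf e_i$ for the $i$-th coordinate vector. Powers of two may have negative exponents. For $v\ne0$, we denote by $[v]$ the multiple of $v$ by a power of two whose norm lies in $(1/2,1]$, and $[0]=0$.

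## 2 Related work

For exactly monotone signals on grids, the minimax rate is known up to logarithms and is attained by least squares or by block estimators (Chatterjee et al., 2018; Han et al., 2019; Deng and Zhang, 2020). Chatterjee et al. (2015) proved local minimax bounds for certain monotone sequences. Han et al. and Deng and Zhang also give upper bounds on general graphs. These results do not cover violated constraints.

For piecewise constant signals on undirected graphs, Fan and Guan (2018) showed that approximate minimization of the Potts objective satisfies an oracle inequality that is linear in the weight of the cut. They proved it minimax optimal when the weights lie in the spanning tree polytope. This is the closest precedent for an efficient estimator under a nonconvex edge constraint on general graphs. In their setting, knowing the cut leaves one parameter per piece. In ours it leaves a full isotonic problem, whose difficulty depends on which edges were cut. Total variation denoising on grids was analyzed by Hütter and Rigollet (2016) and Sadhanala et al. (2016).

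Recent work on nearly-isotonic regression over graphs gives reformulations and pointwise formulas for that estimator (Pastukhov, 2026; Chatterjee and Ghoshal, 2026). For a general convex constraint, the minimax rate is determined by local entropy (Neykov, 2023), through an estimator that is not efficient. Efficient estimation has been studied for particular families, such as symmetric norm balls (Neykov, 2026) and flows on trees (Wang, 2026). We know of no earlier efficient estimator with a minimax guarantee for piecewise monotone signals on general directed graphs.

Our proof borrows several ideas. Lower bounds from hyperrectangles go back to Donoho et al. (1990). The outer loop is greedy approximation followed by a complexity penalty, as in Barron et al. (2008). One of our flows is a capacitated version of the matching of violating pairs used in monotonicity testing (Fischer et al., 2002). The dual of the other is a spreading metric (Even et al., 2000). To round it, we sample at a random geometric rate to isolate one element (Valiant and Vazirani, 1986) and cut at a random radius, charging each edge to its two nearest centers as in Chekuri and Madan (2016). General directed multicut relaxations have polynomial integrality gaps (Chuzhoy and Khanna, 2009), so it matters that we need only this restricted kind of rounding. The new ingredient is the dichotomy of Proposition 4.1.

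## 3 Lower bounds

### 3.1 Local minimax lower bound

A *box* is a set
$$Q=\Big\{\eta^0+\sum_kt_ku_k:\ 0\le t_k\le1\Big\},$$
where the finitely many *sides* $u_k\in\mathbb R^n$ have disjoint supports. Its *energy* is
$$\mathcal E(Q)=\sum_k\min\{\|u_k\|^2,\sigma^2\}.$$

**Definition 3.1.** Given $\theta\in\mathbb R^n$ and a box $Q$, let $\bar D_e=\max_{\eta\in Q\cup\{\theta\}}D_e\eta$. We call $Q$ *admissible at $\theta$* if

1. $\sum_ew_e\phi(\bar D_e)\le K\mathcal V_\phi(\theta)$ for all $\phi\in\Phi$;
2. $Q\subseteq[\min\theta,\max\theta]^n$;
3. $\|\eta-\theta\|^2\le K\mathcal E(Q)$ for all $\eta\in Q$.

The *local complexity* $\mathfrak b(\theta)$ is the supremum of $\mathcal E(Q)$ over the boxes admissible at $\theta$.

The box $\{\theta\}$ is admissible, so $0\le\mathfrak b(\theta)\le n\sigma^2$. Condition 1 with $\phi(t)=1_{\{t>0\}}$ shows that each admissible box satisfies
$$Q\cup\{\theta\}\subseteq\mathcal M_S\quad\text{for some $S$ with }w(S)\le K\mathcal V_0(\theta). \tag{3}$$

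**Proposition 3.2.** Every box satisfies $\mathfrak R(Q)\ge\mathcal E(Q)/16$. Consequently, the neighborhood
$$\mathcal N(\theta)=\big\{\eta\in[\min\theta,\max\theta]^n:\ \|\eta-\theta\|^2\le K\mathfrak b(\theta),\ \ \mathcal V_\phi(\eta)\le K\mathcal V_\phi(\theta)\ \forall\phi\in\Phi\big\}$$
satisfies $\mathfrak R(\mathcal N(\theta))\ge\mathfrak b(\theta)/16$.

The squared radius of $\mathcal N(\theta)$ exceeds the lower bound only by the factor $16K$. Thus $\mathfrak b(\theta)$ measures difficulty at about the resolution to which $\theta$ can be estimated.

### 3.2 The risk need not be linear in the number of violations

**Example 3.3.** Take a vertex $o$, vertices $a^-$ and $a^+$ for $a\in[q]$, and a vertex $x_T$ for each three-element set $T\subseteq[q]$. Include the edges $o\to a^-$ and $a^+\to o$, and the edges $a^-\to x_T\to a^+$ for $a\in T$, all with weight one. For $3\le s\le q$ and $H\ge\sigma$,
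$$c\sigma^2s^3\le\mathfrak R(\Theta_0(s,H))\le C\sigma^2s^3\log n.$$

Here $n\asymp q^3$. A risk bound $a+\lambda s$ with $a,\lambda\ge0$ that is valid at $s=q$ is therefore at least $c\sigma^2n^{2/3}$ at $s=3$, where the minimax risk is $O(\sigma^2\log n)$.

## 4 Risk bounds on general graphs

### 4.1 The estimator

In this subsection we rescale so that $\sigma=1$. Let $\mathcal P=\{2^i:i\in\mathbb Z,\ |i|\le24L\}$.

Appendix A associates with each $g\in\mathbb R^n$ a *dictionary* $\mathcal D(g)$. It is a symmetric set of $O(nL^4)$ vectors of norm at most one, and it contains $0$. It is computed in polynomial time from $g$ and the graph, without using $y$. Its main elements come from flows that spread mass from a vertex to vertices downstream at which $g$ takes a similar value. The following deterministic statement is the core of the paper.

**Proposition 4.1.** There is a universal constant $c_1\in(0,1]$ with the following property. Let $g,\theta\in\mathbb R^n$ be such that $r=\theta-g$ satisfies $1\le\|r\|\le2^{3L}$, and let $b\ge1$ be an integer. Then at least one of the following holds.

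- **(I)** Some $v\in\operatorname{conv}\mathcal D(g)$ satisfies $\langle v,r\rangle\ge \dfrac{c_1}{L}\|r\|\max\{\|v\|,b^{-1/2}\}$.
- **(II)** $\mathfrak b(\theta)\ge c_1\min\{\|r\|^2/L^3,\ b/L\}$.

If $b\ge n$, then (I) holds.

In case (I), a combination of $b$ dictionary elements removes a fraction of order $L^{-2}$ of the squared error. In case (II), either the error is already close to the lower bound or $b$ is too small for the signal.

Put $\gamma=c_1/L$, $J=\lceil255L/\gamma^2\rceil$ and $\Lambda=C_1L^4$, where $C_1$ is a large universal constant.

**Algorithm 1.** Let $b$ run through $1,2,4,\dots$ up to the first value that is at least $n$. For each $b$, start from $g=0$ and repeat the following stage $J$ times.

1. Compute $\mathcal D(g)$.
2. For each $R\in\mathcal P$, set $v_0=0$. For $k=0,\dots,b-1$, choose $a_k\in\mathcal D(g)$ maximizing $\langle y-g-v_k,a_k\rangle$ and set $v_{k+1}=v_k+\frac2{k+2}(Ra_k-v_k)$. Record the candidate $g+v_b$.
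3. Replace $g$ by the vector closest to $y$ among $g$ and these candidates.

Call the result $g^{(b)}$. Output $\hat\theta=g^{(\hat b)}$, where $\hat b$ minimizes $\|y-g^{(b)}\|^2+2\Lambda b$. Ties are broken by a fixed rule.

### 4.2 Oracle inequality

**Theorem 4.2.** Assume (2). The estimator $\hat\theta$ is computed in time polynomial in $n$ and $L$, and
$$\mathbb E_{\theta^*}\|\hat\theta-\theta^*\|^2\le C\inf_{\theta\in\mathbb R^n}\Big\{L^2\|\theta-\theta^*\|^2+L^7\mathfrak b(\theta)\Big\}+CL^6\sigma^2. \tag{4}$$
For each $z>0$, with probability at least $1-e^{-z}$, the loss is at most the right-hand side plus $CL^2\sigma^2z$. Both bounds hold for any noise satisfying
$$\mathbb E e^{\langle a,\xi\rangle}\le e^{\sigma^2\|a\|^2/2}\quad\text{for all }a\in\mathbb R^n. \tag{5}$$

Taking $\theta=\theta^*$ and applying Proposition 3.2 gives local minimax optimality:
$$\mathbb E_{\theta^*}\|\hat\theta-\theta^*\|^2\le CL^7\big\{\mathfrak R(\mathcal N(\theta^*))+\sigma^2\big\}\qquad\text{for every }\theta^*\in\mathbb B.$$

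### 4.3 Application to piecewise monotone vectors

Let $\hat{\mathfrak R}(\Theta)$ denote the maximum risk of $\hat\theta$ over $\Theta$.

**Corollary 4.3.** The following hold on every graph satisfying (2), for all $H\ge0$.

(a) For all $\phi\in\Phi$ and $s\ge0$, $\ \hat{\mathfrak R}(\Theta_\phi(s,H))\le CL^7\,\mathfrak R(\Theta_\phi(Ks,H))$.

(b) For $0<p\le1$ and $s\ge0$, $\ \hat{\mathfrak R}(\Theta_p(s,H))\le CL^7K^{2/p}\,\mathfrak R(\Theta_p(s,H))$.

(c) Let $\phi\in\Phi$ and $0<\varepsilon\le1$. For all $\alpha\in\mathbb R$ outside a set of Lebesgue measure at most $\varepsilon$,
$$\hat{\mathfrak R}(\Theta_\phi(n^\alpha,H))\le L^{C/\varepsilon}\,\mathfrak R(\Theta_\phi(n^\alpha,H)).$$

Part (a) is Claim 1.2. It also transfers oracle inequalities. Suppose that some estimator, however expensive, has risk at most $a+\lambda\mathcal V_\phi(\theta)$ at every $\theta\in\mathbb B$ of range at most $H$, where $a,\lambda\ge0$. Then $\hat\theta$ satisfies the same bound multiplied by $CL^{10}$.

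Next we compare $\hat\theta$ with an oracle who is told the change set. The worst-case risk of the best such oracle is
$$\mathfrak O(s,H)=\max_{w(S)\le s}\mathfrak R\big(\{\theta\in\mathcal M_S\cap\mathbb B:\ \max\theta-\min\theta\le H\}\big).$$
For $\theta\in\mathcal M_S$, let $\operatorname{sdim}_S(\theta)$ be the statistical dimension of the tangent cone of $\mathcal M_S$ at $\theta$. This is the expected squared norm of the projection of a standard Gaussian vector onto that cone. Least squares over $\mathcal M_S$ has risk at most $\|\theta-\theta^*\|^2+\sigma^2\operatorname{sdim}_S(\theta)$ (Bellec, 2018).

**Corollary 4.4.** For all $s,H\ge0$,
$$\mathfrak O(s,H)\le\mathfrak R(\Theta_0(s,H))\le\hat{\mathfrak R}(\Theta_0(s,H))\le CL^7\,\mathfrak O(Ks,H).$$
Moreover, for every $\theta^*\in\mathbb B$ and $\theta\in\mathbb R^n$,
$$\mathbb E_{\theta^*}\|\hat\theta-\theta^*\|^2\le CL^2\|\theta-\theta^*\|^2+CL^{10}\sigma^2\max_{S:\ \theta\in\mathcal M_S,\ w(S)\le K\mathcal V_0(\theta)}\operatorname{sdim}_S(\theta).$$

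Neither bound contains an additive term for the number of possible change sets. The second shows that $\hat\theta$ also adapts to constant pieces, with no condition on their sizes.

**Example 4.5.** Let $G$ be the unweighted grid $[n_1]^d$ with $d\ge2$ and $n=n_1^d$, with edges pointing in the increasing coordinate directions. For $\sigma\le H\le2^L\sigma$ and $s\ge0$, put
$$\psi=\min\{n\sigma^2,\ \sigma H(n^{1-1/d}+s)\}.$$
Then $c_d\psi\le\mathfrak R(\Theta_0(s,H))\le C_d\psi\log^2n$. Replacing $s$ by $Ks$ multiplies $\psi$ by at most $K$, so $\hat\theta$ attains this rate up to powers of $L$ for every $s$.

## 5 Discussion

On every directed graph, the difficulty of estimating a piecewise monotone signal is described, up to logarithmic factors, by boxes of signals sharing one change set. The corresponding risk is attainable in polynomial time, although finding a best change set is NP-hard. The estimator never searches for a change set, and its output need not have few violations.

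### 5.1 Non-Gaussian noise

The upper bounds use only (5), which does not require independence. In particular, they cover independent responses in $[0,1]$ with $\sigma=1/2$. The lower bounds are for Gaussian noise.

### 5.2 Future directions

The main question left open is whether an efficient estimator can achieve Corollary 4.3(a) for $\mathcal V_0$ with $s$ in place of $Ks$ at every budget. We have not optimized the powers of $L$, and specialized methods have better logarithmic factors on paths and grids. Finally, Algorithm 1 solves large linear programs. It establishes polynomial-time attainability and is not intended as a practical procedure.

## Appendix A. Algorithms

Here and in Appendices C.1–C.4 we take $\sigma=1$.

### A.1 The flow program

Let $\mathcal A\subseteq V\times V$, let $p,q>0$, and let $\kappa\in(0,\infty]$. The program $\mathrm{Flow}(\mathcal A,p,q,\kappa)$ has a variable $f_P\ge0$ for each simple directed path $P$ from $x$ to $z$ with $(x,z)\in\mathcal A$. When $x=z$, the only such path has no edges. Let $F_{xz}$ be the total flow from $x$ to $z$, with $F_{xz}=0$ outside $\mathcal A$. The program maximizes $\sum_{x,z}F_{xz}$ subject to
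$$F_{xz}\le1,\qquad\sum_zF_{xz}\le p,\qquad\sum_xF_{xz}\le q,\qquad\sum_{P\ni e}f_P\le\kappa w_e$$
for all $x$, $z$ and $e$. The usual formulation with one variable per pair and edge has polynomial size. We fix a deterministic polynomial-time solver and refer to its output $F$ as the solution.

The total flow is at most $n^2$, and $w_e\ge1$. Hence all $\kappa\ge n^2$ give the same feasible set. The solution for the largest element of $\mathcal P$ is therefore optimal for every larger $\kappa$, including $\infty$.

### A.2 The dictionary

Let $\mathcal D^+(G,g)$ consist of the following vectors.

**(D1)** The coordinate vectors $\mathbf e_i$.

**(D2)** The vectors $[1_{\{i:\,g_i\le t\}}]$ for $t\in\mathbb R$.

**(D3) Repair flows.** For $\delta,\kappa\in\mathcal P$, let $\tilde F$ solve $\mathrm{Flow}(\mathcal A,1,1,\kappa)$ with $\mathcal A=\{(x,z):g_x\ge g_z+2\delta\}$. Include
$$\Big[\sum_{x,z}\tilde F_{xz}(\mathbf e_z-\mathbf e_x)\Big].$$

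**(D4) Spreading flows.** Take $\delta,\kappa\in\mathcal P$, $a\in\{0,\dots,19\}$, and $m\in\{1,4,16,\dots\}$ with $m\le4n$. Call $j(x)=\lfloor g_x/\delta\rfloor$ the *level* of $x$, and let $X_0=\{x:j(x)\equiv a\bmod20\}$. For $k=0,\dots,L$, let $F^k$ solve $\mathrm{Flow}(\mathcal A_k,m,2m,\kappa)$, where
$$\mathcal A_k=\{(x,z)\in X_k\times X_k:\ j(x)=j(z)\},$$
and put
$$X_{k+1}=\Big\{z\in X_k:\ \sum_xF^k_{xz}=2m\Big\}.$$
Include every row of every matrix $F^k/\sqrt m$.

A row of $F^k$ has entries in $[0,1]$ and sum at most $m$, so the vectors in (D4) have norm at most one. Comparing row and column sums gives $|X_{k+1}|\le|X_k|/2$. Hence
$$X_{L+1}=\emptyset. \tag{6}$$

Let $G^{\rm rev}$ be $G$ with its edges reversed. The dictionary $\mathcal D(g)$ consists of $0$, the elements of $\mathcal D^+(G,g)\cup\mathcal D^+(G^{\rm rev},-g)$, and their negatives.

### A.3 Running time

A dictionary has $O(nL^4)$ elements and requires $O(L^4)$ flow programs. Algorithm 1 has $O(L^4)$ stages in total, each with $O(nL)$ greedy steps. The programs depend on $g$ only through the sets $\mathcal A$, so the bit lengths of their solutions do not grow from stage to stage. For rational weights and rational $y/\sigma$, all computations are rational and take time polynomial in $n$, $L$ and the input length.

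## Appendix B. Proofs in Section 3

### B.1 Proof of Proposition 3.2

Discard zero sides and put $a_k=\min\{\|u_k\|,\sigma\}$. Use the prior under which the $t_k$ are independent and uniform on $\{0,a_k/\|u_k\|\}$. The sides are orthogonal, so the loss is at least the sum of the squared errors along them. The $k$-th coordinate problem concerns two normal means at distance $a_k\le\sigma$. Any test between them errs with probability at least $\mathbb P(N(0,1)>1/2)>1/4$, and an error of the nearest-point test costs at least $a_k^2/4$. The Bayes risk is therefore at least $\sum_ka_k^2/16$.

The second statement follows because $\mathcal N(\theta)$ contains every admissible box. ∎

### B.2 Proof of Example 3.3

We may assume that $s$ is an integer. Choose $A\subseteq[q]$ of size $s$. Give $a^+$ the value $\sigma$ for $a\in A$, let the values at $x_T$ for $T\subseteq A$ vary in $[0,\sigma]$, and set all other values to zero. This box has energy $\binom s3\sigma^2$ and violates only the edges $a^+\to o$ with $a\in A$. The lower bound follows.

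Now let $\mathcal V_0(\theta)\le s$, and call a vertex high if its value exceeds $\theta_o$. At most $s$ vertices have a violated outgoing edge, and every high $a^+$ is among them. Any other high $x_T$ has $a^+$ high for all $a\in T$, so there are at most $s+s^3$ high vertices $x_T$. Any other high $a^-$ is adjacent to one of these. Hence $O(s^3)$ vertices are high. By symmetry, $O(s^3)$ vertices have value below $\theta_o$. Thus $\theta$ is a constant plus an $O(s^3)$-sparse vector, and model selection (Birgé and Massart, 2001) gives the upper bound. ∎

## Appendix C. Proofs in Section 4

### C.1 Edge lengths from an optimal flow

**Lemma C.1.** Let $f$ be optimal for $\mathrm{Flow}(\mathcal A,p,q,\kappa)$. There are lengths $\ell_e\ge0$ with the following properties.

(i) If $(x,z)\in\mathcal A$, row $x$ of $F$ has sum less than $p$, column $z$ has sum less than $q$, and $F_{xz}<1$, then every path from $x$ to $z$ has length at least one.

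(ii) For every $E'\subseteq E$,
$$\sum_{e\in E'}w_e\ell_e\le\frac1\kappa\sum_{P:\,P\cap E'\ne\emptyset}f_P.$$

*Proof.* Take an optimal dual solution, with nonnegative multipliers $\pi_{xz},\alpha_x,\beta_z,\ell_e$ for the four families of constraints. If $\kappa=\infty$, put $\ell=0$. Every path $P$ from $x$ to $z$ with $(x,z)\in\mathcal A$ satisfies
$$\pi_{xz}+\alpha_x+\beta_z+\ell(P)\ge1,$$
with equality when $f_P>0$. In (i), the first three terms vanish by complementary slackness. For (ii) with $\kappa<\infty$, each edge of positive length is saturated, so
$$\kappa\sum_{e\in E'}w_e\ell_e=\sum_Pf_P\,\ell(P\cap E').$$
Finally, $\ell(P)\le1$ whenever $f_P>0$. ∎

### C.2 Rounding the lengths

The next lemma removes a set of edges of small weight and leaves many small clusters that do not constrain one another.

**Lemma C.2.** Let $(V_0,E_0)$ be a subgraph of $G$ with lengths $\ell_e\ge0$. Let $\operatorname{dist}$ be its directed distance, and put $\mathrm{vol}=\sum_{e\in E_0}w_e\ell_e$. Let $Y\subseteq V_0$ be nonempty, and suppose that
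$$|\{x\in Y:\operatorname{dist}(x,z)<1\}|\le2m\quad\text{for every }z\in Y.$$
Then there are disjoint, possibly empty subsets $B_*$ and $B_z$ $(z\in Y)$ of $V_0$, and a set $S\subseteq E_0$, such that:

(a) each vertex $v$ in one of these subsets has $\operatorname{dist}(v,z)<1$ for some $z\in Y$;

(b) for $(u,v)\in E_0\setminus S$, if $v\in B_*$ then $u\in B_*$, and if $v\in B_z$ then $u\in B_*\cup B_z$;

(c) $|B_z\cap Y|\le2m$ for all $z$, and $\sum_z|B_z\cap Y|\ge|Y|/(32L)$;

(d) $w(S)\le64L\,\mathrm{vol}$.

*Proof.* Choose $i$ uniformly from $\{1,\dots,L+1\}$. Given $i$, make each element of $Y$ a *center* independently with probability $2^{-i}$. Independently, choose $\rho$ uniformly from $(0,1)$. Let $\Gamma(v)$ be the set of centers $z$ with $\operatorname{dist}(v,z)\le\rho$, and define
$$B_*=\{v:|\Gamma(v)|\ge2\},\qquad B_z=\{v:\Gamma(v)=\{z\}\}.$$
Property (a) and the first part of (c) always hold.

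Let $d_1(v)\le d_2(v)$ be the distances from $v$ to its two nearest centers, with value $\infty$ if the center does not exist. Let $S$ consist of the edges $e=(u,v)\in E_0$ for which
$$d_k(v)\le\rho<d_k(v)+\ell_e\quad\text{for $k=1$ or $k=2$}.$$
Then $\mathbb Ew(S)\le2\,\mathrm{vol}$. If $e\notin S$ and $d_k(v)\le\rho$, then $d_k(v)+\ell_e\le\rho$, so the $k$ nearest centers of $v$ lie in $\Gamma(u)$. This proves (b).

Let $T=\sum_z|B_z\cap Y|$. Fix $\rho$ and $x\in Y$, and let $t$ be the number of $z\in Y$ with $\operatorname{dist}(x,z)\le\rho$. Since $1\le t\le2^L$, one value of $i$ satisfies $1/4<t2^{-i}\le1/2$. Given that value,
$$\mathbb P(|\Gamma(x)|=1)=t2^{-i}(1-2^{-i})^{t-1}\ge1/8.$$
Hence $\mathbb ET\ge|Y|/(8(L+1))\ge|Y|/(16L)$.

If $\mathrm{vol}=0$, then $S$ is empty and we are done. Otherwise, some outcome satisfies
$$T-\frac{|Y|}{32L}\cdot\frac{w(S)}{2\,\mathrm{vol}}\ge\frac{|Y|}{32L},$$
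because this holds in expectation. This gives (c). Since $T\le|Y|$, it also gives (d). ∎

### C.3 Proof of Proposition 4.1

We try four directions in turn, one for each part of the dictionary. If none gives (I), we build an admissible box that gives (II).

**Step 1: Choosing a scale.** Let $N(t)=|\{i:|r_i|\ge t\}|$. Let $\Delta$ maximize $t^2N(t)$ over all powers of two, and put $N=N(\Delta)\ge1$ and $\delta=\Delta/8$. By maximality,
$$N(\delta)\le64N,\qquad N(4\delta)\le4N,\qquad N(2\Delta)\le N/4. \tag{7}$$
Also $N(t)\le4\Delta^2N/t^2$ for all real $t>0$. The $i$-th largest absolute entry of $r$ is therefore at most $2\Delta\sqrt{N/i}$. It follows that
$$\|r\|^2\le8L\Delta^2N, \tag{8}$$
and, by comparison with $\int_0^{\sum\lambda_i}2\Delta\sqrt{N/t}\,dt$, that
$$\sum_i\lambda_i|r_i|\le32\,\delta\Big(N\sum_i\lambda_i\Big)^{1/2}\quad\text{for all }\lambda\in[0,1]^n. \tag{9}$$
It also follows that $\|r\|/(2n)\le\Delta\le\|r\|$, so $\delta\in\mathcal P$.

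By (8), alternative (I) holds as soon as some $v\in\operatorname{conv}\mathcal D(g)$ satisfies
$$\langle v,r\rangle\ge c\,\delta\sqrt{N/L}\,\max\{\|v\|,b^{-1/2}\}. \tag{10}$$
For a dictionary element $[v]$ with $v\neq0$, it suffices to show that $\langle v,r\rangle\ge c\,\delta\sqrt{N/L}\,\|v\|$.

**Step 2: Two simple directions.** Suppose that $N\le bL$, which is always the case when $b\ge n$. Take $q=\min\{b,N\}\ge N/L$ indices with $|r_i|\ge\Delta$, and let $v$ be the average of the corresponding vectors $\operatorname{sign}(r_i)\mathbf e_i$. Then $\langle v,r\rangle\ge\Delta$ and $\|v\|=q^{-1/2}\ge b^{-1/2}$, so (10) holds. From now on assume that $N>bL$, and let $m$ be the power of four with
$$\frac N{bL}\le m<\frac{4N}{bL}. \tag{11}$$

Replacing $(G,\theta,g)$ by $(G^{\rm rev},-\theta,-g)$ preserves the drops, the dictionary and the local complexity. By (7), we may therefore assume that at least $3N/8$ vertices have $8\delta\le r_x<16\delta$.

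Let $Z_0=\{x:g_x\le\min\theta-\delta\}$. We have $r\ge\delta$ on $Z_0$. If $|Z_0|\ge N/8$, the element $[1_{Z_0}]$ from (D2) gives (10). Otherwise there are a residue $a$ and a set $W$ with $|W|\ge N/80$ such that every $x\in W$ satisfies
$$8\delta\le r_x<16\delta,\qquad g_x>\min\theta-\delta,\qquad j(x)\equiv a\bmod20. \tag{12}$$

**Step 3: The two flows.** Put
$$s=\sum_ew_e\min\{1,D_e\theta/\delta\},\qquad\epsilon=2^{-36},\qquad N_1=\frac N{640L}.$$
These constants satisfy $65\sqrt\epsilon\,N/L\le N_1/4$. Let $\kappa$ be the largest power of two with $\kappa s\le\epsilon N/L^2$, or $\kappa=\infty$ if $s=0$. In both cases,
$$N/\kappa\le2L^2s/\epsilon. \tag{13}$$
Since $s\le2^{3L}$, we have $\kappa\ge2^{-24L}$. By Appendix A.1, the dictionary uses optimal flows for both capacity parameters $\kappa$ and $\kappa m$.

Call a path *bad* if the drops of $\theta$ along it sum to at least $\delta$, and *good* otherwise. If $u$ precedes or equals $v$ on a good path, then $\theta_v>\theta_u-\delta$. A bad path has $\sum_{e\in P}\min\{1,D_e\theta/\delta\}\ge1$. By the edge constraints, the total flow on bad paths is therefore at most $\epsilon N/L^2$ when the capacity parameter is $\kappa$, and at most $m\epsilon N/L^2$ when it is $\kappa m$.

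*The repair flow.* Let $\tilde F$ be the flow in (D3) with parameters $\delta,\kappa$. Let $h$ be its total value, and let $v=\sum\tilde F_{xz}(\mathbf e_z-\mathbf e_x)$. Then $\|v\|^2\le\|v\|_\infty\|v\|_1\le2h$. A good path of this flow from $x$ to $z$ has
$$r_z-r_x=(\theta_z-\theta_x)+(g_x-g_z)>\delta.$$
Apply (9) to the amounts of bad flow starting at each vertex, and again to the amounts ending at each vertex. This gives
$$\langle v,r\rangle\ge\delta\Big(h-\frac{\epsilon N}{L^2}\Big)-64\,\delta\sqrt\epsilon\,\frac NL\ge\delta\Big(h-\frac{N_1}4\Big).$$
If $h\ge N_1/2$, then $\langle v,r\rangle/\|v\|\ge\delta\sqrt{h/8}$, and (10) holds. So assume that $h<N_1/2$. Let $Z$ be the set of vertices whose row sum or column sum in $\tilde F$ equals one. Then $|Z|\le2h<N_1$.

*The spreading flow.* Consider (D4) with parameters $\delta$, $\kappa m$, $a$ and $m$. We have $W\subseteq X_0$. By (6), there is a $k$ such that
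$$W'=W\cap(X_k\setminus X_{k+1})$$
has at least $|W|/(L+1)\ge4N_1$ elements. Write $F=F^k$. Let $A$ be the set of $x\in W'$ whose row sum in $F$ equals $m$.

Suppose that $|A|\ge N_1$, and let $v$ be the sum of the rows of $F$ indexed by $A$. Its entries lie in $[0,2m]$ and sum to $m|A|$, so $\|v\|^2\le2m^2|A|$. A good path of this flow from $x\in A$ ends at a vertex $z$ of the same level, so $r_z>r_x-2\delta\ge\delta$. Apply (9) to the amounts of bad flow ending at each vertex, divided by $2m$. This gives
$$\langle v,r\rangle\ge m\delta\Big(|A|-\frac{\epsilon N}{L^2}\Big)-64\,m\delta\sqrt\epsilon\,\frac NL\ge\frac{m\delta|A|}2.$$
The vector $\bar v=v/(|A|\sqrt m)$ lies in $\operatorname{conv}\mathcal D(g)$, and
$$\langle\bar v,r\rangle\ge\frac{\delta\sqrt m}2,\qquad\|\bar v\|^2\le\frac{2m}{N_1}=\frac{1280Lm}N,\qquad\frac1b\le\frac{Lm}N,$$
where the last inequality comes from (11). Thus (10) holds.

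It remains to treat the case $|A|<N_1$. Put
$$Y=W'\setminus(A\cup Z),\qquad\text{so that }|Y|\ge2N_1.$$
Every vertex of $Y$ has slack in its row constraint and its column constraint, in both flows.

**Step 4: Bounding the volume of the dual lengths.** For $\zeta\in[0,1]$ and $j\equiv a\bmod20$, define the *slab*
$$\Sigma_j=\{v\in V:\ (j+7)\delta\le\theta_v<(j+17+\zeta)\delta\}.$$
The slabs are disjoint. By (12), a vertex $x\in Y$ of level $j$ satisfies
$$(j+8)\delta\le\theta_x<(j+17)\delta, \tag{14}$$
so it lies in $\Sigma_j$.

Let $S'$ be the set of edges $(u,v)$ with $\theta_u\ge(j+17+\zeta)\delta>\theta_v$ for some $j\equiv a\bmod20$. For uniform $\zeta$, an edge $e$ lies in $S'$ with probability at most $\min\{1,D_e\theta/\delta\}$. Fix $\zeta$ with $w(S')\le s$.

Let $V_0$ be the union of the slabs, and let $E_0$ be the set of edges with both ends in the same slab. Let $\tilde\ell$ and $\ell'$ be the lengths given by Lemma C.1 for $\tilde F$ and $F$. Give $E_0$ the lengths $\ell=\tilde\ell+\ell'$.

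We claim that each good path of the spreading flow that meets a slab has an endpoint with $|r|\ge\delta$. Let the path run from $x$ to $z$, both of level $j'\equiv a\bmod20$, through $v\in\Sigma_j$.

- If $j'\le j$, then $\theta_z>(j+6)\delta$ and $g_z<(j+1)\delta$, so $r_z>\delta$.
- If $j'\ge j+20$, then $\theta_x<(j+19)\delta$ and $g_x\ge(j+20)\delta$, so $r_x<-\delta$.

By the row and column constraints, these paths carry at most $2mN(\delta)\le128mN$ in total. The bad paths carry at most $m\epsilon N/L^2\le mN$. Lemma C.1(ii) and (13) now give
$$\sum_{e\in E_0}w_e\ell_e\le\frac h\kappa+\frac{129mN}{\kappa m}\le\frac{130N}\kappa\le CL^2s. \tag{15}$$

Suppose that $x,z\in Y$ and $\operatorname{dist}(x,z)<1$ in $(V_0,E_0)$. Then $x$ and $z$ lie in the same slab, so they have the same level and $(x,z)\in\mathcal A_k$. Lemma C.1(i) forces $F_{xz}=1$. For a given $z$, this can happen for at most $2m$ vertices $x$. Lemma C.2 therefore applies. It gives sets $B_*$, $B_z$ and $S$, and by (15),
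$$w(S\cup S')\le CL^3s. \tag{16}$$

Let $B=B_*\cup\bigcup_zB_z$. The repair flow shows that $B$ is small. Take $v\in B\setminus Z$ in the slab $\Sigma_j$. By Lemma C.2(a), there is a path of length less than one from $v$ to some $z\in Y$ of level $j$. Neither vertex is in $Z$, so $\tilde F_{vz}<1$. By Lemma C.1(i), the pair $(v,z)$ is not allowed in the repair flow. Hence $g_v<g_z+2\delta<(j+3)\delta$, which gives $r_v>4\delta$. By (7),
$$|B|\le|Z|+N(4\delta)\le5N. \tag{17}$$

**Step 5: Building the box.** For $v\in\Sigma_j$, let $\beta_v=(j+7)\delta$ be the floor of its slab. For $t\in[0,1]^Y$, define
$$\eta(t)_v=\begin{cases}\beta_v,&v\in B_*,\\ \beta_v+t_z(\theta_v-\beta_v),&v\in B_z,\\ \theta_v,&v\notin B.\end{cases}$$
Write $\eta=\eta(t)$. Then $\theta-11\delta\le\eta\le\theta$ coordinatewise. Every slab that meets $B$ contains a vertex of $Y$, so (12) gives $\beta_v>\min\theta$ on $B$. Hence $\eta\in[\min\theta,\max\theta]^n$.

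We claim that
$$D_e\eta\le D_e\theta+11\delta\,1_{\{e\in S\cup S'\}}\quad\text{for all }e\in E. \tag{18}$$
This is clear on $S\cup S'$, so let $e=(u,v)$ be another edge. If $v\notin B$, it follows from $\eta_u\le\theta_u$ and $\eta_v=\theta_v$. Now let $v\in B$. Since $e\notin S'$, either $\theta_u<\beta_v$ or $u$ lies in the slab of $v$. In the first case, $\eta_u<\beta_v\le\eta_v$. In the second case, $e\in E_0\setminus S$, and Lemma C.2(b) leaves two possibilities. If $u\in B_*$, then $\eta_u=\beta_v\le\eta_v$. If $u$ and $v$ lie in the same $B_z$, then $\eta_u-\eta_v=t_z(\theta_u-\theta_v)$. This proves (18).

Let $\tau=\min\{1,(2m\delta^2)^{-1/2}\}$, and consider the box
$$Q=\{\theta+\tau(\eta(t)-\theta):\ t\in[0,1]^Y\},$$
whose sides are $u_z=\tau(\theta-\beta)1_{B_z}$. By convexity, its elements lie in $[\min\theta,\max\theta]^n$ and satisfy (18). In particular, condition 2 of Definition 3.1 holds.

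Every $\phi\in\Phi$ is subadditive and satisfies $\phi(t)\ge\phi(\delta)\min\{1,t/\delta\}$. The latter gives $\phi(\delta)s\le\mathcal V_\phi(\theta)$. By (16) and (18),
$$\sum_ew_e\phi(\bar D_e)\le\mathcal V_\phi(\theta)+11\phi(\delta)\,w(S\cup S')\le CL^3\mathcal V_\phi(\theta).$$
This is condition 1, provided that $C_0$ is large enough.

By (14), $\theta-\beta\ge\delta$ on $Y$, so $\|u_z\|^2\ge\tau^2\delta^2|B_z\cap Y|$. This lower bound is at most one, by the choice of $\tau$. Lemma C.2(c) gives
$$\mathcal E(Q)\ge\tau^2\delta^2\frac{|Y|}{32L}\ge c\,\frac{\tau^2\delta^2N}{L^2}. \tag{19}$$
By (17), each element of $Q$ has squared distance at most $605\tau^2\delta^2N\le CL^2\mathcal E(Q)$ from $\theta$. This is condition 3, again for large $C_0$. We fix $C_0$ to meet these two requirements. Then $Q$ is admissible at $\theta$.

Finally, (8) and (11) give
$$\tau^2\delta^2N=\min\Big\{\delta^2N,\frac N{2m}\Big\}\ge\min\Big\{\frac{\|r\|^2}{512L},\frac{bL}8\Big\}.$$
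Together with (19), this proves (II). ∎

### C.4 Proof of Theorem 4.2

The running time was bounded in Appendix A.3. Fix $\theta\in\mathbb R^n$. Let $b^*$ be the smallest of $1,2,4,\dots$ that is at least $n$ or exceeds $L\mathfrak b(\theta)/c_1$. Then
$$b^*\le1+2L\mathfrak b(\theta)/c_1. \tag{20}$$

**Step 1: Controlling the noise.** Let $\mathcal G_b$ be the set of all iterates that can occur in the run with parameter $b$, as $y$ ranges over $\mathbb R^n$. Given the current iterate, the next one either equals it or is determined by $R$ and $b$ dictionary elements. Hence $\log|\mathcal G_b|\le CJbL\le CL^4b$.

For each $g\in\mathcal G_{b^*}$ such that (I) holds for $(g,\theta,b^*)$, fix a vector $v(g)$ witnessing it. Let $\mathcal U_b$ be the set of unit vectors in the directions of the nonzero vectors $g-\theta^*$ with $g\in\mathcal G_b$. For $b=b^*$, add the directions of the nonzero $v(g)$. These sets are not random. Define
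$$\Xi=\max_b\max_{u\in\mathcal U_b}\big(\langle\xi,u\rangle^2-\Lambda b\big)_+.$$
Condition (5) gives $\mathbb Ee^{\langle\xi,u\rangle^2/4}\le\sqrt2$ for every unit vector $u$. If $C_1\ge1$ is large enough, then
$$\mathbb Ee^{\Xi/4}\le1+2\sqrt2\sum_b|\mathcal G_b|e^{-\Lambda b/4}\le2. \tag{21}$$

**Step 2: The run with $b=b^*$.** Let $g_0=0,g_1,\dots,g_J$ be its iterates. Put
$$\nu=(\Lambda b^*+\Xi)^{1/2},\qquad\mu=\|\theta-\theta^*\|+\nu\ge1,\qquad\Psi(g)=\|y-g\|^2-\|\xi\|^2.$$
The sequence $\Psi(g_j)$ is nonincreasing. With $e_j=\|g_j-\theta^*\|$, we have $|\Psi(g_j)-e_j^2|\le2\nu e_j$.

We claim that $e_j<8\mu/\gamma$ for some $j\le J$. Suppose otherwise. Then for every $j$, with $r=\theta-g_j$,
$$\tfrac34e_j^2\le\Psi(g_j)\le\tfrac54e_j^2,\qquad\tfrac78e_j\le\|r\|\le\tfrac98e_j.$$
Since $\Psi(g_j)\le\Psi(g_0)\le\frac54\,2^{3L}$, we get $1\le\|r\|\le2^{3L}$. Also $\|r\|^2\ge\nu^2\ge L^2b^*$, so alternative (II) would give $\mathfrak b(\theta)\ge c_1b^*/L$. By the choice of $b^*$, this is impossible when $b^*<n$. Hence (I) holds in every case.

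Let $v=v(g_j)$ and $\omega=\max\{\|v\|,(b^*)^{-1/2}\}$. Since $y-g_j=r+(\theta^*-\theta)+\xi$,
$$\langle y-g_j,v\rangle\ge\gamma\|r\|\omega-\mu\|v\|\ge\tfrac34\gamma e_j\omega.$$
Step 2 of Algorithm 1 is the Frank–Wolfe method for minimizing $\|y-g_j-\cdot\|^2$ over $R\operatorname{conv}\mathcal D(g_j)$. After $b$ steps, that method is within $2C_f/(b+2)$ of the minimum, where $C_f$ is at most the Lipschitz constant of the gradient times the squared diameter of the domain (Jaggi, 2013, Theorem 1). Here $C_f\le8R^2$. Comparing with $Rv$, we get for every $R\in\mathcal P$ and $j<J$,
$$\Psi(g_{j+1})\le\Psi(g_j)-2R\langle y-g_j,v\rangle+R^2\|v\|^2+\frac{16R^2}{b^*}\le\Psi(g_j)-\tfrac32R\gamma e_j\omega+17R^2\omega^2.$$
Choose a power of two $R$ with $\gamma e_j/68\le R\omega\le\gamma e_j/34$. Since $(2n)^{-1/2}\le\omega\le1$, we have $2^{-4}\le R\le2^{4L}$, so $R\in\mathcal P$. Therefore
$$\Psi(g_{j+1})\le\Psi(g_j)-\frac{\gamma^2e_j^2}{68}\le\Big(1-\frac{\gamma^2}{85}\Big)\Psi(g_j).$$
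By the choice of $J$, this gives $\Psi(g_J)\le\frac54\,2^{3L}e^{-3L}<2$. But $\Psi(g_J)\ge\frac34e_J^2\ge48$. This contradiction proves the claim.

For an index $j$ as in the claim,
$$\Psi(g^{(b^*)})\le\Psi(g_j)\le e_j^2+2\nu e_j\le80\mu^2/\gamma^2. \tag{22}$$

**Step 3: Selecting $b$.** Let $\hat e=\|\hat\theta-\theta^*\|$. By the definition of $\Xi$,
$$\hat e^2\le\Psi(\hat\theta)+2\hat e(\Lambda\hat b+\Xi)^{1/2}\le\Psi(\hat\theta)+\tfrac12\hat e^2+2\Lambda\hat b+2\Xi.$$
The selection rule gives $\Psi(\hat\theta)+2\Lambda\hat b\le\Psi(g^{(b^*)})+2\Lambda b^*$. With (20) and (22), we obtain
$$\hat e^2\le C\big\{L^2\|\theta-\theta^*\|^2+L^7\mathfrak b(\theta)+L^6+L^2\Xi\big\}.$$
By (21), $\mathbb E\,\Xi\le4\log2$ and $\mathbb P(\Xi>4z+4\log2)\le e^{-z}$. Choosing $\theta$ to attain the infimum in (4) to within one proves both bounds. ∎

### C.5 Proofs of Corollaries 4.3 and 4.4

Each class in these corollaries contains the box $\{t\mathbf 1:0\le t\le\sigma\}$, which has energy $\sigma^2$. Its minimax risk therefore lies between $\sigma^2/16$ and $n\sigma^2$. In particular, the last term of (4) can be absorbed.

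*Corollary 4.3(a).* If $\theta^*\in\Theta_\phi(s,H)$, every box admissible at $\theta^*$ lies in $\Theta_\phi(Ks,H)$. Hence $\mathfrak b(\theta^*)\le16\,\mathfrak R(\Theta_\phi(Ks,H))$. Apply (4) with $\theta=\theta^*$.

*Corollary 4.3(b).* We have $\Theta_p(Ks,H)\subseteq K^{1/p}\Theta_p(s,H)$. For $\lambda\ge1$, dividing the data by $\lambda$ and adding independent Gaussian noise shows that $\mathfrak R(\lambda\Theta)\le\lambda^2\mathfrak R(\Theta)$. Now use (a).

*Corollary 4.3(c).* The function $f(\alpha)=\log\mathfrak R(\Theta_\phi(n^\alpha,H))$ is nondecreasing, with total increase at most $\log(16n)\le5\log n$. With $a=\log K/\log n$,
$$\int_{\mathbb R}\{f(\alpha+a)-f(\alpha)\}\,d\alpha\le5a\log n=5\log K.$$
Outside a set of measure $\varepsilon$, multiplying the budget by $K$ therefore multiplies the minimax risk by at most $K^{5/\varepsilon}$. Now use (a).

*Corollary 4.4.* The first two inequalities follow from the definitions. By (3) and Proposition 3.2, $\mathfrak b(\theta^*)\le16\,\mathfrak O(Ks,H)$ for $\theta^*\in\Theta_0(s,H)$. This gives the third.

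For the last statement, let $Q$ be admissible at $\theta$, and take $S$ from (3). The set $Q-\theta$ lies in the tangent cone of $\mathcal M_S$ at $\theta$ and in the ball of squared radius $K\mathcal E(Q)$. For Gaussian $\xi$,
$$\frac{\mathcal E(Q)}{\sqrt{2\pi}}\le\sum_k\frac{\sigma\|u_k\|}{\sqrt{2\pi}}=\mathbb E\sup_{\eta\in Q}\langle\xi,\eta-\theta\rangle\le\sigma\sqrt{K\mathcal E(Q)\operatorname{sdim}_S(\theta)}.$$
Thus $\mathcal E(Q)\le2\pi K\sigma^2\operatorname{sdim}_S(\theta)$. The tangent cone contains the constant vectors, so $\operatorname{sdim}_S(\theta)\ge1$. Substitute into (4). ∎

### C.6 Proof of Example 4.5

Along each of the $dn^{1-1/d}$ grid lines, the total variation equals the net increase plus twice the sum of the drops. Every $\theta\in\Theta_0(s,H)$ therefore has total variation at most $v=H(dn^{1-1/d}+2s)$. For $d\ge2$, the minimax risk over signals with total variation at most $v$ is at most $C_d(\sigma v+\sigma^2)\log^2n$ (Hütter and Rigollet, 2016; Sadhanala et al., 2016). Together with the trivial bound $n\sigma^2$, this proves the upper bound.

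For the lower bound, let $k=\min\{n_1,\lceil dn/s\rceil\}$, with $k=n_1$ if $s=0$. Cutting the grid after every $k$-th coordinate removes at most $s$ edges and leaves at least $n/(2k)^d$ full cubes of side $k$. Set the signal to zero outside these cubes. In each cube, the level sets of the coordinate sum form at most $dk$ antichains. Let $q=\min\{k,\lfloor H/\sigma\rfloor\}$. The $q$ largest of these antichains contain at least $qk^{d-1}/d$ vertices.

Order the chosen antichains by coordinate sum, and let the values on the $i$-th one vary freely in $[(i-1)\sigma,i\sigma]$. Give every other antichain the value $i\sigma$, where $i$ is the number of chosen antichains below it. This defines a box in $\Theta_0(s,H)$ of energy at least $c_d\sigma^2nq/k\ge c_d'\psi$. Apply Proposition 3.2. ∎
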